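\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\ISL}{\mathcal{IS}_{\leq}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Sr}{\mathsf{S}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\nnot}{{\sim}}
\newcommand{\ttop}{\hat{1}}
\newcommand{\bbot}{\hat{0}}
\newcommand{\derm}{\vartriangleright}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Eliminating $\nabla$]{Axiomatizing logics of involutive Stone algebras by eliminating $\nabla$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjoining a new top and a new bottom to the models of a super-Belnap logic yields a logic of involutive Stone algebras, which has one further connective $\nabla$. The main theorem of Marcelino and Rivieccio on these logics says that one finite set of multiple-conclusion rules axiomatizes each of them over its base. We give a short proof. Relative to a set of formulas closed under the rules, every formula $\nabla\phi$ can be exchanged for a truth constant, and this reduces completeness to that of the base logic. The statement in their 2021 preprint lacks two rules and a hypothesis. We prove the corrected statement, for every super-Belnap logic, and show by examples that corrections of both kinds are unavoidable.
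\end{abstract}

\maketitle

\section{Introduction}

Cignoli and Sagastume arrived at involutive Stone algebras (IS-algebras) while studying the lattice structure of \L ukasiewicz-Moisil algebras~\cite{CS81,CS83}. These are De Morgan algebras with an operation $\nabla$ that sends each element to the least `classical' element above it. Their order-preserving logic $\ISL$ is due to Cant\'u and Figallo~\cite{CF20}, who gave a Gentzen calculus for it. It is related to IS-algebras as the Belnap-Dunn logic $\B$ is to De Morgan algebras.

Marcelino and Rivieccio~\cite{MR} carried this relationship over to the extensions of $\B$, the \emph{super-Belnap logics}. They adjoin new bounds to a matrix $\Mt$, obtaining $\widehat{\Mt}$, and then add $\nabla$, obtaining $\Mt^\nabla$. Their main theorem~\cite[Thm.~5.3, Cor.~5.6]{MR} says that adding $\nabla$ to a class of matrices corresponds to adding a fixed finite set of multiple-conclusion rules to its calculus. Their argument defines a countervaluation on all formulas by five clauses, and checks case by case that it commutes with each connective. The single-conclusion form is then reached through products of matrices. Gomes, Greati, Marcelino, Marcos and Rivieccio~\cite{GGMMR} develop a counterpart for the term-equivalent perfect paradefinite algebras. The later calculi in~\cite{CF23,CR} concern individual six-valued logics, and we know of no other treatment of the general theorem.

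Our proof translates an underivable inference into an underivable $\nabla$-free one, refutes the latter in the base logic, and lifts the refutation. The lifted valuation is defined on variables only, so it is automatically a homomorphism. The translation does not increase the number of conclusions, so one argument gives both forms of the theorem, with no need for products.

The theorem is false as printed in~\cite{MR}. Its twenty-one rules do not yield $p\derm\nabla p$, and no fixed set of rules works for all classes of matrices (Proposition~\ref{prop:limits}). We keep those rules, add two, and prove the result for every class of non-trivial models of $\B$ (Theorem~\ref{th:main}). This covers all super-Belnap logics, finitary or not, which is the range announced in~\cite{MR}. The same proof handles every class of matrices whose logic is unchanged by the new bounds (Theorem~\ref{th:general}), but there infinitely many rules are necessary. Our numbering and our corrections refer to the arXiv text of~\cite{MR}. We have not checked them against its journal version or against the calculus of~\cite{GGMMR}.

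Several ingredients are borrowed. The construction, the twenty-one rules and the collapse of the new bounds onto the old ones come from~\cite{MR}, and we reprove what we use of them. The exclusion of trivial models appears in~\cite{GGMMR}. Conjunctive normal forms are a standard tool for $\B$~\cite{F97} and for $\ISL$~\cite{CF20}. Treating foreign subformulas as atoms is a familiar device in the combination of logics.

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:sem} describes the construction. The main theorem is proved in Subsection~\ref{ss:main}. Subsection~\ref{ss:hilbert} derives ordinary Hilbert calculi from it, and Subsection~\ref{ss:other} discusses its hypotheses.

\section{Algebraic and logical preliminaries}\label{sec:prel}

Let $\Sigma=\{\land,\lor,\nnot,\bot,\top\}$, and let $Fm$ be the set of formulas over $\Sigma\cup\{\nabla\}$. An \emph{atom} is a variable or a formula $\nabla\phi$. As a $\Sigma$-algebra, $Fm$ is freely generated by the atoms.

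A \emph{rule} is a pair $\Gamma/\Delta$ of sets of formulas. A set $T$ is \emph{closed} under a set of rules $\R$ if each substitution instance of a rule of $\R$ with all its premisses in $T$ has some conclusion in $T$. We write $\Gamma\derm_\R\Delta$ if every $\R$-closed set containing $\Gamma$ meets $\Delta$. By cut for sets, this is the least multiple-conclusion consequence relation containing $\R$~\cite{SS}. Its restriction to singletons $\Delta$ is $\vdash_\R$. We write ${\derm_1}\simeq{\derm_2}$ if the two relations agree whenever $\Delta\neq\emptyset$. Relations that differ only in sign, in the sense of~\cite{MR}, have this property.

Hypotheses on a set $\R$ of $\Sigma$-rules refer to the language $\Sigma$. If $T\subseteq Fm$ is $\R$-closed, then so is its preimage under any substitution from $\Sigma$-formulas into $Fm$. Hence $T$ is closed under every $\Sigma$-rule derivable from $\R$.

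A \emph{matrix} $\Mt=\langle\A,D\rangle$ is an algebra with a set $D$ of designated elements. It is \emph{non-trivial} if $D\neq A$. For a class $\CM$ of matrices, $\Gamma\derm_\CM\Delta$ means that every valuation on a member of $\CM$ that designates all of $\Gamma$ designates some formula of $\Delta$. The restriction to singletons $\Delta$ is $\Log\CM$. A matrix is a \emph{model} of any logic contained in its own. A homomorphism of matrices is \emph{strict} if it preserves and reflects designation. Matrices linked by a strict surjection have the same relation $\derm$.

The \emph{reduction} $\Mt^*$ is the quotient of $\Mt$ that identifies $x$ and $y$ when $f(x)\in D\Leftrightarrow f(y)\in D$ for all unary polynomials $f$ of $\A$. The quotient map is strict.

Let $\mathbf{DM}_4$ be the De Morgan algebra with $0<a,b<1$, where $a$ and $b$ are incomparable and fixed by $\nnot$. Put $\Mt_4=\langle\mathbf{DM}_4,\{a,1\}\rangle$ and $\B=\Log\Mt_4$.

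\section{Semantical considerations on the new bounds}\label{sec:sem}

By the \emph{bound laws} we mean the identities
\[
x\land\top\approx x\approx x\lor\bot,\quad x\land\bot\approx\bot,\quad x\lor\top\approx\top,\quad \nnot\bot\approx\top,\quad\nnot\top\approx\bot
\]
and their mirror images. A $\Sigma$-matrix is \emph{bounded} if it satisfies these laws and designates $\top$ but not $\bot$.

Let $\Mt=\langle\A,D\rangle$ be any $\Sigma$-matrix. Add two elements $\bbot,\ttop$, let them interpret $\bot,\top$, extend $\land,\lor,\nnot$ as the bound laws dictate, and designate $D\cup\{\ttop\}$. This gives a bounded matrix $\widehat{\Mt}$. The matrix $\Mt^\nabla$ is its expansion by
\[
\nabla\bbot=\bbot,\qquad \nabla x=\ttop\quad(x\neq\bbot).
\]
The classes $\widehat{\CM}$ and $\CM^\nabla$ are formed memberwise. Let $\pi\colon A\cup\{\bbot,\ttop\}\to A$ fix $A$ and send $\bbot,\ttop$ to $\bot^\A,\top^\A$.

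\begin{lemma}\label{lem:bounds}
\begin{enumerate}[(i)]
\item If $\Mt$ is bounded, then $\pi\colon\widehat{\Mt}\to\Mt$ is a strict surjective homomorphism, so ${\derm_{\widehat{\Mt}}}={\derm_\Mt}$.
\item Replacing $\Mt$ by $\Mt^*$ changes none of $\derm_\Mt$, $\derm_{\widehat{\Mt}}$, $\derm_{\Mt^\nabla}$.
\item If $\Mt$ is a non-trivial model of $\B$, or of any logic determined by bounded matrices, then $\Mt^*$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) restates boundedness. For (ii), extend the quotient map by fixing $\bbot$ and $\ttop$. It remains a strict surjective homomorphism. In a logic as in (iii), the two sides of a bound law are interchangeable in every context, so the reduction identifies their values. The rules $\emptyset/\top$ and $\bot/q$, with non-triviality, show that $\top$ is designated and $\bot$ is not.
\end{proof}

\section{Axiomatizing the expansions}

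\subsection{Adding $\nabla$ to models of the Belnap-Dunn logic}\label{ss:main}

The set $\R_\nabla$ of~\cite{MR} consists of the following rules.
\begin{gather*}
\frac{}{\nabla p,\ \nnot\nabla p}\,\rr_1\quad
\frac{\nabla p}{\nnot\nabla\nnot\nabla p}\,\rr_2\quad
\frac{\nabla\nabla p}{\nabla p}\,\rr_3\quad
\frac{\nabla p,\ \nnot\nabla p}{}\,\rr_4\quad
\frac{\nnot\nabla p}{\nabla\nnot p}\,\rr_5\\[4pt]
\frac{\nabla\nnot\nnot p}{\nabla p}\,\rr_6\quad
\frac{\nabla p}{\nabla\nnot\nnot p}\,\rr_7\quad
\frac{\nabla(p\land q)}{\nabla p}\,\rr_8\quad
\frac{\nabla(p\land q)}{\nabla q}\,\rr_9\\[4pt]
\frac{\nabla\nnot(p\land q)}{\nabla\nnot p,\ \nabla\nnot q}\,\rr_{10}\quad
\frac{\nabla\nnot p}{\nabla\nnot(p\land q)}\,\rr_{11}\quad
\frac{\nabla\nnot q}{\nabla\nnot(p\land q)}\,\rr_{12}\quad
\frac{\nabla p,\ \nabla q}{\nabla(p\land q)}\,\rr_{13}\\[4pt]
\frac{\nabla\nnot(p\lor q)}{\nabla\nnot p}\,\rr_{14}\quad
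\frac{\nabla\nnot(p\lor q)}{\nabla\nnot q}\,\rr_{15}\quad
\frac{\nabla(p\lor q)}{\nabla p,\ \nabla q}\,\rr_{16}\quad
\frac{\nabla p}{\nabla(p\lor q)}\,\rr_{17}\\[4pt]
\frac{\nabla q}{\nabla(p\lor q)}\,\rr_{18}\quad
\frac{\nabla\nnot p,\ \nabla\nnot q}{\nabla\nnot(p\lor q)}\,\rr_{19}\quad
\frac{}{\nnot\nabla\bot}\,\rr_{20}\quad
\frac{}{\nnot\nabla\nnot\top}\,\rr_{21}
\end{gather*}
Let $\Sr$ be $\R_\nabla$ together with two rules that tie $\nabla p$ to $p$:
\[
\frac{p\lor q}{\nabla p,\ q}\,\mathsf{s}_1\qquad\qquad
\frac{}{\nabla p,\ \nnot p}\,\mathsf{s}_2 .
\]
All these rules hold in every $\Mt^\nabla$. To see this, read $\nabla x$ as `$x\neq\bbot$' and $\nnot\nabla x$ as `$x=\bbot$'. For instance, $\mathsf{s}_1$ and $\mathsf{s}_2$ hold because $\bbot\lor y=y$ and $\nnot\bbot=\ttop$.

Fix a set $T\subseteq Fm$ closed under $\R_\nabla$, and call $\phi$ \emph{null} if $\nabla\phi\notin T$.

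\begin{lemma}\label{lem:null}
A formula and its negation are never both null, and the following table holds.
\[
\begin{array}{c|c|c}
\chi & \chi\text{ is null} & \nnot\chi\text{ is null}\\ \hline
\bot & \text{always} & \text{never}\\
\top & \text{never} & \text{always}\\
\nnot\phi & \text{iff }\nnot\phi\text{ is} & \text{iff }\phi\text{ is}\\
\phi\land\psi & \text{iff }\phi\text{ or }\psi\text{ is} & \text{iff }\nnot\phi\text{ and }\nnot\psi\text{ are}\\
\phi\lor\psi & \text{iff }\phi\text{ and }\psi\text{ are} & \text{iff }\nnot\phi\text{ or }\nnot\psi\text{ is}\\
\nabla\phi & \text{iff }\phi\text{ is} & \text{iff }\phi\text{ is not}
\end{array}
\]
Hence the null variables and null negated variables determine all the null formulas.
\end{lemma}

\begin{proof}
By $\rr_1$ and $\rr_4$, $\phi$ is null iff $\nnot\nabla\phi\in T$. So $\rr_5$ is the first assertion. The rows for $\nnot,\land,\lor$ transcribe $\rr_6$--$\rr_{19}$. Rules $\rr_{20},\rr_{21}$ make $\bot$ and $\nnot\top$ null. Rules $\rr_3,\rr_2$ make $\nabla\phi$ null if $\phi$ is, and $\nnot\nabla\phi$ null if $\phi$ is not. The first assertion supplies the rest of the table. The last assertion follows by induction on $\chi$, treating $\chi$ and $\nnot\chi$ together.
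\end{proof}

Let $\tau$ be the $\Sigma$-endomorphism of $Fm$ given on atoms by
\[
\tau(\alpha)=\begin{cases}\bot&\text{if $\alpha$ is null,}\\ \top&\text{if $\nnot\alpha$ is null,}\\ \alpha&\text{otherwise.}\end{cases}
\]
By the last row of the table, $\tau(\nabla\phi)$ is $\bot$ if $\phi$ is null and $\top$ if not. Thus every value of $\tau$ is a $\Sigma$-formula.

\begin{lemma}\label{lem:elim}
If $T$ is closed under $\B$ and $\Sr$, then $\phi\in T$ iff $\tau(\phi)\in T$.
\end{lemma}

\begin{proof}
Rewriting a formula by the identities of De Morgan algebras does not affect its membership in $T$, nor that of its image under the $\Sigma$-homomorphism $\tau$. Also, a conjunction lies in $T$ iff its conjuncts do. Passing to conjunctive normal form, we may therefore assume that $\phi$ is a disjunction of atoms and negated atoms. Up to those identities, $\tau$ can change a disjunct $\ell$ in two ways only.
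\begin{itemize}
\item $\ell$ is null and becomes $\bot$. By $\mathsf{s}_1$ and $\B$, we have $\ell\lor\chi\in T$ iff $\chi\in T$ iff $\bot\lor\chi\in T$, for every $\chi$.
\item $\nnot\ell$ is null and $\ell$ becomes $\top$. By $\mathsf{s}_2$ we have $\nnot\nnot\ell\in T$, so both $\ell\lor\chi$ and $\top\lor\chi$ lie in $T$, for every $\chi$.
\end{itemize}
Now change the disjuncts one at a time.
\end{proof}

\begin{theorem}\label{th:main}
Let $\CM$ be a class of non-trivial models of $\B$, and let $\R$ be a set of $\Sigma$-rules.
\begin{enumerate}[(i)]
\item If ${\derm_\R}\simeq{\derm_{\widehat{\CM}}}$, then ${\derm_{\R\cup\Sr}}={\derm_{\CM^\nabla}}$.
\item If $\R$ is single-conclusion and ${\vdash_\R}=\Log\CM$, then ${\vdash_{\R\cup\Sr}}=\Log\CM^\nabla$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounds} we may assume that the members of $\CM$ are bounded, and ${\derm_{\widehat{\CM}}}={\derm_\CM}$. The rules of $\R$ hold in $\widehat{\CM}$. (For a rule $\Gamma/\emptyset$ in (i), use $\Gamma\derm_\R\bot$.) Hence $\R\cup\Sr$ is sound for $\CM^\nabla$.

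For completeness, let $T$ be closed under $\R\cup\Sr$, contain $\Gamma$ and miss $\Delta$, where $\Delta$ is a singleton in case (ii). Then $T$ is closed under $\B\subseteq{\vdash_\R}$. Since $\nabla\bot\notin T$, the rule $\bot/q$ gives $\bot\notin T$, so an empty $\Delta$ may be replaced by $\{\bot\}$.

By Lemma~\ref{lem:elim}, $T$ contains $\tau[\Gamma]$ and misses $\tau[\Delta]$, so $\tau[\Gamma]\not\derm_\R\tau[\Delta]$. These are sets of $\Sigma$-formulas. By hypothesis, some valuation $v$ on some $\Mt\in\CM$ designates all of $\tau[\Gamma]$ and none of $\tau[\Delta]$. Let $w$ be the valuation on $\Mt^\nabla$ given on variables by
\[
w(p)=\begin{cases}\bbot&\text{if $p$ is null,}\\ \ttop&\text{if $\nnot p$ is null,}\\ v(p)&\text{otherwise.}\end{cases}
\]
The set of formulas designated by $w$ is closed under $\R_\nabla$, and its null formulas are those of value $\bbot$. It has the same null variables and null negated variables as $T$. By Lemma~\ref{lem:null}, then, $w(\phi)=\bbot$ iff $\phi$ is null for $T$. So $w(\nabla\phi)$ is $\bbot$ or $\ttop$ according as $\tau(\nabla\phi)$ is $\bot$ or $\top$. The $\Sigma$-homomorphisms $\pi\circ w$ and $v\circ\tau$ therefore agree on all atoms, whence
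\[
\pi\circ w=v\circ\tau .
\]
As $\pi$ is strict, $w$ designates all of $\Gamma$ and none of $\Delta$.
\end{proof}

\subsection{Adding $\nabla$ to super-Belnap logics}\label{ss:hilbert}

For a super-Belnap logic $\vdash$, let $\vdash^\nabla$ be the logic of the matrices $\Mt^\nabla$, where $\Mt$ ranges over the non-trivial models of $\vdash$.

\begin{corollary}\label{cor:sb}
If single-conclusion rules $\R$ axiomatize a super-Belnap logic $\vdash$, then ${\vdash^\nabla}={\vdash_{\R\cup\Sr}}=\Log\CM^\nabla$ for every class $\CM$ of non-trivial matrices that determines $\vdash$. The expansion is conservative, and ${\vdash}\mapsto{\vdash^\nabla}$ is an order embedding.
\end{corollary}

\begin{proof}
The equalities are two instances of Theorem~\ref{th:main}(ii). The $\nabla$-free fragment is $\Log\widehat{\CM}={\vdash}$ by Lemma~\ref{lem:bounds}. The map is monotone by definition, and reflects inclusion by conservativity.
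\end{proof}

In particular $\B^\nabla=\Log\Mt_4^\nabla$. This logic is $\ISL$, as noticed in~\cite{MR}. Indeed, $\ISL$ is the finitary logic given by the inequalities $\bigwedge\Gamma\leq\phi$ valid in IS-algebras, and this variety is generated by the algebra $\mathbf{IS}_6$ underlying $\Mt_4^\nabla$~\cite{CS83}. Inequalities in $\mathbf{IS}_6$ can be tested on its four prime filters. Each of these is the preimage of $\{a,1,\ttop\}$ under an endomorphism: the identity, the exchange of $a$ and $b$, or the collapse of $\{0,a,b,1\}$ to $a$ or to $b$. Finally, the logic of a finite matrix is finitary.

Let $\mathsf{H}_\B$ be a finite Hilbert calculus for $\B$ (see~\cite{F97}, and~\cite{APR} for the constants). Put $\Gamma\lor\chi=\{\gamma\lor\chi:\gamma\in\Gamma\}$ and $\bigvee\emptyset=\bot$, and let $s$ denote a variable foreign to the rule at hand. Let $\Sr^\lor$ consist of the rules $\Gamma\lor s\,/\,(\bigvee\Delta)\lor s$ for $\Gamma/\Delta\in\Sr$. The argument for (i) below is that of Shoesmith and Smiley~\cite[Thm.~5.37]{SS}.

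\begin{proposition}\label{prop:hilbert}
\begin{enumerate}[(i)]
\item The finite Hilbert calculus $\mathsf{H}_\B\cup\Sr^\lor$ axiomatizes $\ISL$.
\item If finitary single-conclusion rules $\R$ axiomatize a super-Belnap logic $\vdash$, then the rules $\Gamma\lor\nabla s\,/\,\psi\lor\nabla s$, for $\Gamma/\psi\in\R$, axiomatize $\vdash^\nabla$ relative to $\ISL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Soundness holds in (i) because $\{a,1,\ttop\}$ is a prime filter, and in (ii) because $\nabla s$ takes only the values $\bbot,\ttop$. For completeness, let $U$ be a theory of the calculus in question, with $\phi\notin U$. By Corollary~\ref{cor:sb}, it suffices to extend $U$ to a set $T$ that omits $\phi$ and is closed under the base rules and $\Sr$.

(i) Every rule stays derivable when the same disjunct is added to its premisses and its conclusion. Hence so does every derivable inference, and the calculus admits proof by cases. A maximal theory $T\supseteq U$ omitting $\phi$ is therefore prime, and it omits $\bot$. Taking $s=\bot$ in $\Sr^\lor$ shows that $T$ is closed under $\Sr$.

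(ii) Choose a valuation $u$ on $\Mt_4^\nabla$ that designates $U$ but not $\phi$, and put
\[
T=\{\psi:\ \psi\lor\nabla\chi\in U\text{ for some $\chi$ with }u(\chi)=\bbot\}.
\]
Then $U\subseteq T$ and $u$ designates $T$, so $\phi\notin T$. Since $\nabla$ preserves joins, finitely many members of $T$ have a common witness $\chi$. Hence $T$ is closed under $\R$.

If $u(\psi)=\ttop$, then $\psi\in T$ with witness $\nnot\psi$. Thus a formula of value $\bbot$ or $\ttop$ lies in $T$ iff $u$ designates it. This gives closure under $\R_\nabla$, whose instances involve only such formulas, and under $\mathsf{s}_2$, which always has a conclusion of value $\ttop$. Finally, let $\psi\lor\psi'\in T$ with witness $\chi$, and let $\nabla\psi\notin T$. Then $u(\psi)=\bbot$, and $\psi\lor\chi$ witnesses $\psi'\in T$. This is closure under $\mathsf{s}_1$.
\end{proof}

So the construction preserves finitarity and finite axiomatizability. As there are continuum many finitary super-Belnap logics~\cite{Pr}, this confirms the conclusion of~\cite{MR} that $\ISL$ has continuum many finitary extensions.

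\subsection{Other classes of matrices}\label{ss:other}

Without the laws of $\B$ there are no normal forms, and the exchange of atoms for constants has to be postulated. Let $\Sr^\infty$ be $\Sr$ together with the following rules, for every $\Sigma$-formula $\chi(p)$, possibly containing other variables:
\[
\frac{\chi(p)}{\nabla p,\ \chi(\bot)}\qquad
\frac{\chi(\bot)}{\nabla p,\ \chi(p)}\qquad
\frac{\chi(p)}{\nabla\nnot p,\ \chi(\top)}\qquad
\frac{\chi(\top)}{\nabla\nnot p,\ \chi(p)} .
\]

\begin{theorem}\label{th:general}
With $\Sr^\infty$ in place of $\Sr$, Theorem~\ref{th:main} holds for an arbitrary class $\CM$ of $\Sigma$-matrices, provided that ${\derm_\CM}\simeq{\derm_{\widehat{\CM}}}$ in (i), and $\Log\CM=\Log\widehat{\CM}$ in (ii).
\end{theorem}

\begin{proof}
The new rules hold in every $\Mt^\nabla$. They give the conclusion of Lemma~\ref{lem:elim} without $\B$, by replacing one atom at a time. By hypothesis, $\R$ holds in $\widehat{\CM}$ and derives $\bot/q$. The non-trivial members of $\CM$ are models of $\Log\widehat{\CM}$, so by Lemma~\ref{lem:bounds} they may be assumed bounded. The matrix $\Mt$ chosen in the proof of Theorem~\ref{th:main} is non-trivial, since $\Delta\neq\emptyset$. That proof now applies unchanged.
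\end{proof}

The proviso in (ii) is the hypothesis of~\cite[Cor.~5.6]{MR}. The next result accounts for the differences between our statements and those of~\cite{MR}.

\begin{proposition}\label{prop:limits}
\begin{enumerate}[(i)]
\item If $\CM\neq\emptyset$ and ${\derm_\R}\simeq{\derm_{\widehat{\CM}}}$, then $p/\nabla p$ holds in $\CM^\nabla$ but is not derivable from $\R\cup\R_\nabla$.
\item Whatever fixed set of rules replaces $\Sr$, Theorem~\ref{th:main}(i) fails if the matrices are allowed to be trivial, and also if they need not be models of $\B$.
\item No finite set of finite rules can replace $\Sr^\infty$ in part (i) of Theorem~\ref{th:general}.
\item No fixed set of single-conclusion rules can replace $\Sr$ in Corollary~\ref{cor:sb}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf{2}$ be the submatrix on $\{\bbot,\ttop\}$, which is common to all $\Mt^\nabla$.

(i) Let $u$ be the valuation on $\mathbf{2}$ that sends every variable to $\bbot$. Let $h\colon Fm\to\mathbf{2}$ be the $\Sigma$-homomorphism that sends every variable to $\ttop$ and every $\nabla\phi$ to $u(\nabla\phi)$. The set $T=h^{-1}(\ttop)$ is closed under $\R$, which holds in $\widehat{\CM}$. It is closed under $\R_\nabla$, because $h$ and $u$ agree on all formulas $\nabla\phi$ and $\nnot\nabla\phi$. But $p\in T$ and $\nabla p\notin T$.

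(ii) Let $\mathbb{E}$ be a one-element matrix and $\mathbb{F}=\widehat{\mathbb{E}}$, a non-trivial model of $\B$. Since ${\derm_{\widehat{\mathbb{E}}}}={\derm_{\widehat{\mathbb{F}}}}$, the theorem would give ${\derm_{\mathbb{E}^\nabla}}={\derm_{\mathbb{F}^\nabla}}$. If the element is designated, $\mathbb{E}$ is a trivial model of $\B$, and $\mathbb{E}^\nabla$ satisfies $\nabla p/p$. If not, $\mathbb{E}$ is non-trivial, and $\mathbb{E}^\nabla$ satisfies $p/\nnot\nabla\nnot p$. These rules fail in $\mathbb{F}^\nabla$, at the bottom and at the top of $\mathbb{F}$ respectively.

(iii) Suppose that $\mathsf{X}$ is such a set, and that each of its rules has at most $n$ subformulas. Let $\mathbb{L}$ have elements $a_i,b_i$ ($i\geq0$), with only $b_n$ designated. Put $\nnot a_i=a_{i+1}$ and $\nnot b_i=b_{i+1}$, and let all other operations have constant value $a_0$. Then $\mathsf{X}$ holds in $(\widehat{\mathbb{L}})^\nabla$, hence in its submatrix $\mathbb{L}^\nabla$. Form $\mathbb{K}$ by adding to $\mathbb{L}^\nabla$ an undesignated element $z$. As an argument, $z$ acts like $\bbot$, except that
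\[
z\land\ttop=\ttop\land z=z\lor\bbot=\bbot\lor z=z,\qquad z\lor a_0=b_0 .
\]
Given a rule of $\mathsf{X}$ and a valuation $v$ on $\mathbb{K}$, choose $j\leq n$ such that no subformula of the rule has value $a_j$ or $b_j$. Let $f$ send $z$ to $\bbot$, send $b_i$ to $a_i$ for $i<j$, and fix everything else. Then $f$ preserves and reflects designation, and on those subformulas $f\circ v$ agrees with a valuation on $\mathbb{L}^\nabla$. So $\mathsf{X}$ holds in $\mathbb{K}$.

The $\Sigma$-reduct $\mathbb{K}_0$ of $\mathbb{K}$ is bounded, so its valid rules together with $\mathsf{X}$ axiomatize $\mathbb{K}_0^\nabla$. Thus every rule valid in $\mathbb{K}_0^\nabla$ holds in $\mathbb{K}$. But $\nnot^n(p\lor q)\,/\,\nabla p,\nnot^nq$ is such a rule, and it fails at $p=z$, $q=a_0$.

(iv) Such a set would be sound for $\B^\nabla=\ISL$. Let $\vdash$ be $\B$ extended by $p\land\nnot p/q$. The product $\Mt_4^\nabla\times\mathbf{2}$ satisfies this rule and $\ISL$, so it would be a model of $\vdash^\nabla$. The matrices defining $\vdash^\nabla$ never designate $p\land\nnot p$, so $(p\land\nnot p)\lor\nabla q\vdash^\nabla\nabla q$. This inference fails in the product at $p=(a,\bbot)$, $q=(\bbot,\ttop)$.
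\end{proof}

The set $T$ in (i) is also closed under the disjunctive forms of the rules, so the Hilbert calculus of~\cite[Ex.~5.8]{MR} is incomplete. The example in (iv) refutes~\cite[Prop.~5.9]{MR}. Proposition~\ref{prop:hilbert} provides substitutes for both.

\section{Conclusions and future work}

The rules for $\nabla$ have two tasks. Those in $\R_\nabla$ compute which formulas must take the new bottom value, while $\mathsf{s}_1$ and $\mathsf{s}_2$ allow such formulas to be replaced by $\bot$. The base logic does the rest.

We have not treated the separate question of analyticity, raised in~\cite[Thm.~5.15]{MR}. The normal forms in Lemma~\ref{lem:elim} lead outside the subformulas of the given inference, and it would be interesting to know for which analytic calculi $\R$ the calculus $\R\cup\Sr$ is again analytic.

\end{document}
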